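\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ug}{U_q(\mathfrak{g})}
\newcommand{\Ub}{U_q(\mathfrak{b})}
\newcommand{\Up}{U_q(\mathfrak{p})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Psib}{\boldsymbol{\Psi}}

\begin{document}

\title[Current algebras and Drinfeld rational fractions]
{Quantum current algebras\\ and Drinfeld rational fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hernandez and Jimbo proved that a simple highest $\ell$-weight module over the
Borel subalgebra of a non-twisted quantum loop algebra lies in category $\cO$
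exactly when its highest $\ell$-weight is rational. We give a short proof
from the Drinfeld relations. It consists in enlarging the Borel algebra to the
algebra generated by all Drinfeld generators of non-negative degree, where an
induction of Chari and Pressley applies to every rational $\ell$-weight.
We then deduce the description of the characters of the fundamental modules as
limits of characters of Kirillov--Reshetikhin modules.
\end{abstract}

\maketitle

\section{Introduction}

Simple modules over a quantum loop algebra $\Ug$ of non-twisted type are
commonly described by their highest $\ell$-weight
$\Psib=(\Psi_i(z))_{1\le i\le n}$, the list of eigenvalues of the Cartan
currents $\phi_i^+(z)$ on a highest vector. For finite dimensional modules, the
$\Psi_i(z)$ are ratios of shifted Drinfeld polynomials \cite{CP}. If one asks only
for finite dimensional weight spaces, they are arbitrary rational functions
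with $\Psi_i(0)\Psi_i(\infty)=1$ \cite{MY}.

For the Borel subalgebra $\Ub$, the condition at infinity disappears. This is
the main theorem of Hernandez and Jimbo \cite[Theorem 3.11]{HJ}:
\begin{center}
\emph{the simple $\Ub$-module $L(\Psib)$ is in category $\cO$\\
if and only if every $\Psi_i(z)$ is rational.}
\end{center}
The substance of the theorem is that rationality makes the weight spaces finite
dimensional. For $\Ug$, finiteness is proved by a short induction due to Chari
and Pressley \cite[Section 5]{CP}. Two facts stand in the way of using it for
$\Ub$.
\begin{enumerate}
\item[(i)] One cannot obtain $L(\Psib)$ from a $\Ug$-module with finite
dimensional weight spaces, because of the condition at infinity.
\item[(ii)] One cannot run the induction inside $\Ub$, because for $n>1$ the
negative part of $\Ub$ is not generated by Drinfeld generators.
\end{enumerate}

The proof in \cite{HJ} first reduces to the fundamental modules $L^\pm_{i,a}$.
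It builds $L^-_{i,a}$ as a limit of Kirillov--Reshetikhin (KR) modules, using
the convergence of their $q$-characters \cite{Na,HKR}, a theorem on tensor
products \cite{HT} and an asymptotic algebra, and then reaches $L^+_{i,a}$ by
duality. Negu\c{t} later gave a proof that is uniform in $\Psib$ and valid for a
much larger class of algebras (\cite[Section 4]{N1}, \cite[Proposition 4.6]{N2};
see also \cite{HN}). It goes through the shuffle realization of $\Ug$ and a
description of $\Ub$ by slope conditions. At cominuscule nodes, the fundamental
modules have also been realized on unipotent quantum coordinate rings
\cite{JKP1,JKP2}.

In this article we observe that neither obstacle is present for the
intermediate algebra
\[
\Ub\ \subset\ \Up\ \subset\ \Ug
\]
generated by the Drinfeld generators of non-negative degree. It involves only
the constant term of $\phi^-_i(z)$, so it imposes nothing at infinity, and
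its highest $\ell$-weight modules are spanned by words in the $x^-_{i,r}$.
The theorem then follows from two of the Drinfeld relations: the commutator
$[x^+,x^-]$ controls words of length one, and the quadratic relation among the
$x^-$ controls longer words. Beyond the relations we need only the triangular
decompositions and the shape of the generator $e_0$, which are also the starting
point of \cite{HJ}. The proof uses no finite dimensional
representation, coproduct, limit, duality or shuffle algebra.

The other principal result of \cite{HJ} says that the normalized $q$-characters
of KR modules tend to that of $L^-_{i,1}$, and that $L^+_{i,a}$ and $L^-_{i,b}$
have the same character. We derive this from the classification, obtaining the
existence of the limit along the way. We do not construct the action of the
asymptotic algebra, which we have no need for.

Most of the individual steps have precedents. The computation for words of length
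one and the induction are those of \cite[Section 5]{CP} and
\cite[Theorem 3.6]{MY}, and the necessity of rationality goes back to
\cite[Lemma 14]{HF}. Algebras such as $\Up$ and their finite dimensional modules
are studied in \cite{KW,BK}. Another enlargement of $\Ub$, to an antidominantly
shifted quantum affine algebra, is used in \cite{HS}; that one does not
accommodate $\ell$-weights with a pole at infinity. What we have not found in the
literature is the use of $\Up$ to prove the theorem. In the last section, the
morphisms $\rho_t$ are modelled on the shift homomorphisms of \cite{FT}, and the
determinant argument is in the spirit of the analytic continuation of \cite{MY}.
A similar comparison of KR modules with $L^-_{i,a}$ is made for shifted Yangians
in \cite{HZ}.

Here is the plan of the paper. Section \ref{sec:alg} lists the facts about $\Ug$
and $\Ub$ that we quote, and introduces $\Up$. Section \ref{sec:O} contains the
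whole proof of the classification, Theorem \ref{thm:main}. Section \ref{sec:KR}
applies it to characters.

\section{Quantum loop algebra and two subalgebras}\label{sec:alg}

\subsection{Drinfeld generators}

Our conventions agree with \cite{HJ}. We fix an indecomposable Cartan matrix
$(C_{i,j})_{0\le i,j\le n}$ of non-twisted affine type, symmetrized by coprime
positive integers $d_i$, and a number $q\in\C^\times$ which is not a root of
unity. Put $I=\{1,\dots,n\}$, $q_i=q^{d_i}$ and
$[m]_z=(z^m-z^{-m})/(z-z^{-1})$. Let $Q=\bigoplus_{i\in I}\Z\alpha_i$ be the
finite root lattice and $Q^+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$.

The quantum loop algebra $\Ug$ has Chevalley generators $e_i,f_i,k_i^{\pm1}$
($0\le i\le n$), where $k_0$ is a monomial in the $k_i^{-1}$ ($i\in I$). It also
has Drinfeld generators $x^\pm_{i,r}$, $h_{i,m}$, $k_i^{\pm1}$ ($i\in I$,
$r\in\Z$, $m\in\Z\setminus\{0\}$), see \cite{Dr,Be1} and
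\cite[Section 12.2]{CPbook}. It is $Q$-graded, with $x^\pm_{i,r}$ of weight
$\pm\alpha_i$ and $h_{i,m},k_i$ of weight $0$. Write
\[
\phi^\pm_i(z)=\sum_{m\in\Z}\phi^\pm_{i,m}z^m
=k_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}z^{\pm m}\Bigr),
\]
so that $\phi^-_{i,m}=0$ for $m>0$. The $k_i$ and $h_{i,m}$ commute with one
another, and
\begin{gather}
k_ix^\pm_{j,r}k_i^{-1}=q_i^{\pm C_{i,j}}x^\pm_{j,r},\qquad
[h_{i,m},x^\pm_{j,r}]=\pm\frac{[mC_{i,j}]_{q_i}}{m}\,x^\pm_{j,r+m},
\label{hx}\\
[x^+_{i,r},x^-_{j,s}]
=\delta_{i,j}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\label{pm}\\
x^-_{i,r+1}x^-_{j,s}
=q_i^{-C_{i,j}}x^-_{j,s}x^-_{i,r+1}-x^-_{j,s+1}x^-_{i,r}
+q_i^{-C_{i,j}}x^-_{i,r}x^-_{j,s+1}.
\label{mm}
\end{gather}
The remaining relations will play no role.

The two sets of generators are related by
\begin{equation}\label{e0}
e_i=x^+_{i,0}\quad(i\in I),\qquad e_0=y\,k_0,
\end{equation}
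where $y$ is a scalar multiple of an iterated $q$-commutator of several
$x^-_{i,0}$ and one $x^-_{j,1}$ \cite[p.~393]{CPbook}.

Let $\Ug^\pm$ be generated by the $x^\pm_{i,r}$, and $\Ug^0$ by the $k_i^{\pm1}$
and $h_{i,m}$. Then $\Ug^0$ is the polynomial ring in the $h_{i,m}$ over
$\C[k_i^{\pm1}]_{i\in I}$, and multiplication gives a linear isomorphism
\cite{Be1,Be2}
\begin{equation}\label{trig}
\Ug\simeq\Ug^-\otimes\Ug^0\otimes\Ug^+.
\end{equation}

\subsection{Borel algebra}

The elements $e_i,k_i^{\pm1}$ ($0\le i\le n$) generate the Borel algebra $\Ub$.
By \cite{Be1,Be2}, it contains $x^+_{i,r}$ for $r\ge0$ and $x^-_{i,r},h_{i,r}$
for $r>0$, and
\begin{equation}\label{trib}
\Ub\simeq\Ub^-\otimes\Ub^0\otimes\Ub^+,
\end{equation}
the factors being the intersections of $\Ub$ with those of \eqref{trig}. Here
$\Ub^+$ is generated by the $x^+_{i,r}$ ($r\ge0$), and $\Ub^0$ by the
$k_i^{\pm1}$ and $\phi^+_{i,r}$ ($r>0$).

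\subsection{Current algebra}

\begin{defi}
Let $\Up$ be the subalgebra of $\Ug$ generated by $x^\pm_{i,r}$, $h_{i,m}$ and
$k_i^{\pm1}$ for $i\in I$, $r\ge0$, $m>0$.
\end{defi}

Formula \eqref{e0} shows that
\begin{equation}\label{incl}
\Ub\subset\Up .
\end{equation}

\begin{lem}\label{lem:span}
Let $E$ be a subspace of a $\Up$-module which is killed by the $x^+_{i,r}$
$(r\ge0)$ and stable under $\Ub^0$. Put $E_0=E$ and
$E_{d+1}=\sum_{i\in I,\,r\ge0}x^-_{i,r}E_d$. Then each $E_d$ is stable under
$\Ub^0$, and $\Up E=\sum_{d\ge0}E_d$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{hx} by induction on $d$. For $r,s\ge0$ the
right side of \eqref{pm} lies in $\Ub^0$, since
$\phi^-_{i,r+s}=\delta_{r+s,0}\,k_i^{-1}$. A second induction gives
$x^+_{i,r}E_{d+1}\subset E_d$ for $r\ge0$. So $\sum_dE_d$ is stable under all the
generators.
\end{proof}

\section{Simple objects of category $\cO$}\label{sec:O}

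\subsection{Highest $\ell$-weight modules}

A vector has weight $\omega\in(\C^\times)^I$ if each $k_i$ multiplies it by
$\omega_i$. Define a group morphism $\beta\mapsto\overline\beta$ from $Q$ to
$(\C^\times)^I$ by $\overline{\alpha_j}=(q_i^{C_{i,j}})_{i\in I}$. It is injective
because $q$ is not a root of unity.

\begin{defi}[\cite{HJ}]
Category $\cO$ consists of the $\Ub$-modules which are direct sums of finite
dimensional weight spaces, and whose weights lie in finitely many sets of the
form $\{\omega\overline\beta^{\,-1}\mid\beta\in Q^+\}$.
\end{defi}

This category is closed under submodules and quotients.

An $\ell$-weight is a tuple $\Psib=(\Psi_i(z))_{i\in I}$ of power series
$\Psi_i(z)=\sum_{m\ge0}\Psi_{i,m}z^m$ with $\Psi_{i,0}\ne0$. A highest
$\ell$-weight vector of $\ell$-weight $\Psib$ is a non-zero vector $v$ with
\[
e_iv=0,\qquad\phi^+_i(z)v=\Psi_i(z)v\qquad(i\in I).
\]
Commuting with $h_{i,1}$ gives $x^+_{i,r}v=0$ for all $r\ge0$. By \eqref{trib}
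and the usual argument with Verma modules, there is a unique simple
$\Ub$-module $L(\Psib)$ generated by such a vector, and it is a quotient of every
$\Ub$-module generated by such a vector. Each simple object of $\cO$ is some
$L(\Psib)$, since the commuting operators $\phi^+_{i,m}$ have a common
eigenvector in a weight space of maximal weight.

\subsection{Classification}

\begin{thm}[\cite{HJ}]\label{thm:main}
Let $\Psib$ be an $\ell$-weight. Then $L(\Psib)$ belongs to $\cO$ if and only if
all the series $\Psi_i(z)$ are rational.
\end{thm}

The main step is the following statement, proved in the next subsection.

\begin{prop}\label{prop:main}
If all the $\Psi_i(z)$ are rational, there is a $\Up$-module $V$ whose
restriction to $\Ub$ belongs to $\cO$ and contains a highest $\ell$-weight vector
$v$ of $\ell$-weight $\Psib$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the $\Psi_i(z)$ are rational, then $L(\Psib)$ is a quotient of
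$\Ub v\subset V$, so it belongs to $\cO$.

Conversely, suppose that $L(\Psib)$ belongs to $\cO$. Let $v$ be its highest
$\ell$-weight vector and let $i\in I$. The vectors $x^-_{i,r}v$ ($r\ge1$) lie in
a single weight space, so there is a non-trivial relation
$\sum_{r=1}^Na_rx^-_{i,r}v=0$. Applying $x^+_{i,m}$ and using \eqref{pm}, we get
$\sum_{r=1}^Na_r\Psi_{i,m+r}=0$ for all $m\ge0$. Hence
$\bigl(\sum_{r=1}^Na_rz^{N-r}\bigr)\Psi_i(z)$ is a polynomial.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\noindent\emph{Step 1: the module.}
Let $\Ug^0\Ug^+$ act on a line $\C v$ by
\[
x^+_{i,r}v=0\quad(r\in\Z),\qquad\phi^+_i(z)v=\Psi_i(z)v,\qquad
h_{i,m}v=0\quad(m<0).
\]
By \eqref{trig}, this action exists and $v$ is non-zero in the induced
$\Ug$-module. Inside that module, put
\[
M_0=\C v,\qquad M_{d+1}=\sum_{i\in I,\ r\ge0}x^-_{i,r}M_d .
\]
The space $M_d$ is spanned by vectors of weight $\Psib(0)\overline\beta^{\,-1}$
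with $\beta\in Q^+$ of height $d$, so distinct $M_d$ have no weight in common. By
Lemma \ref{lem:span}, $M=\bigoplus_dM_d$ is a $\Up$-module.

Let $K\subset M_1$ be the joint kernel of the $x^+_{j,m}$ ($j\in I$, $m\ge0$). It
is stable under $\Ub^0$ by \eqref{hx}, so Lemma \ref{lem:span} gives
$\Up K\subset\bigoplus_{d\ge1}M_d$. Therefore $v$ remains non-zero in
\[
V=M/\Up K ,
\]
which is a $\Ub$-module by \eqref{incl}. It remains to show that the image $V_d$
of each $M_d$ is finite dimensional.

Choose $N\ge0$ and polynomials $D_i(z)=\sum_{l=0}^Nc_{i,l}z^l$ with $c_{i,0}=1$
such that every $D_i(z)\Psi_i(z)$ is a polynomial of degree at most $N$. It
suffices to prove that
\begin{equation}\label{claim}
V_d=\sum_{j\in I}\ \sum_{0\le s<N+d}x^-_{j,s}V_{d-1}\qquad\text{for all }d\ge1 .
\end{equation}

\medskip\noindent\emph{Step 2: the case $d=1$.}
Let $r>N$ and $m\ge0$. By \eqref{pm},
\[
x^+_{j,m}\sum_{l=0}^Nc_{i,l}\,x^-_{i,r-l}v
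=\frac{\delta_{i,j}}{q_i-q_i^{-1}}
\Bigl(\sum_{l=0}^Nc_{i,l}\Psi_{i,m+r-l}\Bigr)v=0 .
\]
Indeed, $\phi^-_i$ does not contribute because $m+r-l>0$, and the sum in
parentheses is the coefficient of $z^{m+r}$ in $D_i(z)\Psi_i(z)$. Thus
$\sum_lc_{i,l}x^-_{i,r-l}v$ lies in $K$ and vanishes in $V$. As $c_{i,0}=1$,
induction on $r$ shows that the $x^-_{j,s}v$ with $0\le s\le N$ span $V_1$.

\medskip\noindent\emph{Step 3: from $d$ to $d+1$.}
Assume \eqref{claim} for $d$, and put
\[
T=\sum_{j\in I}\ \sum_{0\le s\le N+d}x^-_{j,s}V_d .
\]
We show that $x^-_{i,r}V_d\subset T$ by induction on $r$, the case $r=0$ being
clear. By \eqref{claim}, $V_d$ is spanned by vectors $x^-_{j,s}u$ with
$0\le s<N+d$ and $u\in V_{d-1}$. For such a vector, \eqref{mm} gives
\[
x^-_{i,r+1}(x^-_{j,s}u)\ \in\ x^-_{j,s}V_d+x^-_{j,s+1}V_d+x^-_{i,r}V_d .
\]
The first two summands lie in $T$ because $s+1\le N+d$, and the third by the
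induction on $r$. Hence $V_{d+1}=T$, which is \eqref{claim} for $d+1$. This proves
Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
The proof is effective. By \eqref{claim}, the weight spaces of $L(\Psib)$ at
height $d$ below the top have total dimension at most $n^d(N+1)\cdots(N+d)$.
\end{rem}

\section{Characters of the representations $L^\pm_{i,a}$}\label{sec:KR}

\subsection{Statement}

Let $V$ be a module in $\cO$ generated by a highest $\ell$-weight vector of
$\ell$-weight $\Psib$. For $\beta\in Q^+$, let $V[\beta]$ be its weight space of
weight $\Psib(0)\overline\beta^{\,-1}$. The character $\chi(V)$ records the
dimensions of the weight spaces. The normalized $q$-character $\tilde\chi_q(V)$
is the formal sum of the joint eigenvalues of the series $\phi^+_j(z)/\Psi_j(z)$
($j\in I$), each counted with the dimension of its generalized eigenspace.

Fix $i\in I$. For a rational function $f$, regular and non-zero at $0$, write
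$L(f)$ for the module $L(\Psib)$ with $\Psi_i=f$ and $\Psi_j=1$ ($j\ne i$). For
$a\in\C^\times$ and $k\ge0$, put
\[
L^\pm_{i,a}=L\bigl((1-az)^{\pm1}\bigr),\qquad
W_{k,a}=L\Bigl(\frac{q_i^k-q_i^{-k}az}{1-az}\Bigr).
\]
By \cite{CP} there is a simple finite dimensional $\Ug$-module with the same
highest $\ell$-weight as $W_{k,a}$, namely a KR module. Lemma \ref{lem:simple}
below shows that its restriction to $\Ub$ is $W_{k,a}$.

\begin{thm}[{\cite[Section 6]{HJ}}]\label{thm:KR}
\begin{enumerate}
\item[(i)] We have
$\tilde\chi_q(L^-_{i,1})=\lim_{k\to\infty}\tilde\chi_q(W_{k,1})$. More precisely,
for each $\beta\in Q^+$ the contributions of $L^-_{i,1}[\beta]$ and
$W_{k,1}[\beta]$ coincide for large $k$.
\item[(ii)] We have $\chi(L^+_{i,a})=\chi(L^-_{i,b})$ for all $a,b\in\C^\times$.
\end{enumerate}
\end{thm}

As in \cite{HJ}, the known character formulas for KR modules \cite{Na,HKR} then
yield a formula for $\chi(L^\pm_{i,a})$.

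From now on we also use the Hopf algebra structure of $\Ug$, for which $\Ub$ is
a Hopf subalgebra with $\Delta(e_j)=e_j\otimes1+k_j\otimes e_j$ and
$\Delta(k_j)=k_j\otimes k_j$. By \cite{Da}, coefficient by coefficient,
\begin{equation}\label{cop}
\Delta(\phi^+_j(z))\equiv\phi^+_j(z)\otimes\phi^+_j(z)
\quad\text{modulo}\quad
\sum_{\gamma\in Q^+\setminus\{0\}}\Ub_{-\gamma}\otimes\Ub_\gamma ,
\end{equation}
where the subscripts denote weights.

\subsection{Example}

For $\widehat{\mathfrak{sl}}_2$, the module $L^-_{1,1}$ has a basis
$(v_j)_{j\ge0}$ of weight vectors with $x^+_{1,r}v_j=q^{2r(1-j)}v_{j-1}$
\cite[Section 4.1]{HJ}. Hence
\[
(q^kx^+_{1,r}-q^{-k}x^+_{1,r-1})\,v_j
=q^{2r(1-j)}\bigl(q^k-q^{2j-2-k}\bigr)v_{j-1},
\]
which vanishes for $j=k+1$. With these modified raising operators, the span of
the $v_j$ with $j>k$ becomes stable, and the quotient has the dimension $k+1$ of
$W_{k,1}$. We now carry this out in general.

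\subsection{Shifting the raising operators}

Let $\cA$ be the algebra with generators $x^\pm_{j,r}$, $h_{j,r}$, $k_j^{\pm1}$
($j\in I$, $r\ge1$), subject only to $k_jk_j^{-1}=1$, the commutativity of the
$k_j^{\pm1}$ and $h_{j,r}$, and the relations \eqref{hx}, \eqref{pm}. No
$\phi^-$ occurs in these relations. Every $\Ub$-module is an $\cA$-module in the
obvious way.

For $t\in\C^\times$ there is a second morphism $\rho_t:\cA\to\Ub$, given by
\[
x^+_{i,r}\mapsto t\,x^+_{i,r}-t^{-1}x^+_{i,r-1},\qquad
\phi^+_i(z)\mapsto(t-t^{-1}z)\,\phi^+_i(z),
\]
and sending the other generators to the elements of the same name. Indeed,
$k_i$ is multiplied by $t$ and each $h_{i,r}$ is shifted by a scalar, so
\eqref{hx} is preserved. So is \eqref{pm}, because for $r,s\ge1$
\[
[t\,x^+_{i,r}-t^{-1}x^+_{i,r-1},\,x^-_{j,s}]
=\delta_{i,j}\frac{t\,\phi^+_{i,r+s}-t^{-1}\phi^+_{i,r+s-1}}{q_i-q_i^{-1}} .
\]

The first part of the next lemma is a variant of a known fact \cite{Bo,CG}; its
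proof is adapted from that of \cite[Proposition 3.5]{HJ}.

\begin{lem}\label{lem:simple}
Let $W$ be a simple finite dimensional $\Ug$-module.
\begin{enumerate}
\item[(i)] $W$ is simple over $\cA$, and hence over $\Ub$.
\item[(ii)] Let $V$ be an $\cA$-module. Suppose that $v\in V$ and $w\in W$ are
non-zero eigenvectors of the $\phi^+_j(z)$ with the same eigenvalues, and that both
are killed by all $x^+_{j,r}\in\cA$, or both by all $x^-_{j,r}\in\cA$. Then
$v\mapsto w$ extends to a surjective $\cA$-morphism $\cA v\to W$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $j$ and a sign. For $r\in\Z$ let $F_r\subset\operatorname{End}W$ be the
span of the $x^\pm_{j,s}$ with $s\ge r$, and let $F=\bigcup_rF_r$. By \eqref{hx},
$\operatorname{ad}h_{j,1}$ maps $F_r$ onto its subspace $F_{r+1}$. It is therefore
surjective on the finite dimensional space $F$, hence injective. So
$F_r=F_{r+1}$ for all $r$, and $F=F_1$. Since the $x^\pm_{j,s}$ and $k_j^{\pm1}$
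generate $\Ug$, the algebras $\cA$ and $\Ug$ have the same image in
$\operatorname{End}W$.

(ii) Let $G=\cA(v,w)\subset V\oplus W$. By \eqref{hx} and \eqref{pm}, $G$ is
spanned by words in the $x^-_{j,r}$ (respectively, the $x^+_{j,r}$) applied to
$(v,w)$. So the weight space of $G$ containing $(v,w)$ is a line, and
$(0,w)\notin G$. By (i), $G\cap W=0$. Thus $G$ is the graph of a morphism
$\cA v\to W$, which is onto by (i).
\end{proof}

\subsection{Varying the highest $\ell$-weight}

\begin{lem}\label{lem:semi}
Let $\beta\in Q^+$.
\begin{enumerate}
\item[(i)] The dimension of $L(f)[\beta]$ does not change when $f(z)$ is replaced
by $\lambda f(az)$ with $\lambda,a\in\C^\times$.
\item[(ii)] For large $k$ we have $\dim L^\pm_{i,1}[\beta]\le\dim W_{k,1}[\beta]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The automorphism of $\Ub$ which multiplies $e_0$ by $a$ and fixes the other
generators sends $\phi^+_j(z)$ to $\phi^+_j(az)$. Next, consider the one
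dimensional module on which $e_0,\dots,e_n$ act by $0$ and $k_j$ acts by
$\lambda^{\delta_{i,j}}$ ($j\in I$). The $\phi^+_{j,m}$ with $m>0$ are commutators,
so they act on it by $0$. Tensoring with this module preserves simplicity, and by
\eqref{cop} it multiplies $f$ by $\lambda$.

(ii) For $c\in\C$ put $f_c=\bigl((1-z)/(1-cz)\bigr)^{\pm1}$, so that
$L(f_0)=L^\pm_{i,1}$. Let $v_c$ be the highest $\ell$-weight vector of $L(f_c)$.
We have $f_c(0)=1$, and the Taylor coefficients of $f_c$ are polynomials in $c$.
By \eqref{trib}, each $u\in\Ub$ of weight $0$ therefore satisfies
$uv_c=p_u(c)v_c$ for a polynomial $p_u$.

By Theorem \ref{thm:main}, $L(f_0)[\beta]$ has a finite basis
$y_1v_0,\dots,y_Rv_0$ with $y_s\in\Ub_{-\beta}$. Since $L(f_0)$ is simple, no
non-zero vector of this space is killed by $\Ub_\beta$. So there are
$u_1,\dots,u_R\in\Ub_\beta$ such that the polynomial
$\det\bigl(p_{u_ry_s}(c)\bigr)_{r,s}$ is non-zero at $c=0$. Away from its
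finitely many roots, the vectors $y_sv_c$ are linearly independent, and
$\dim L(f_c)[\beta]\ge R$. Now take $c=q_i^{\pm2k}$. These numbers are pairwise
distinct, and for them $\dim L(f_c)[\beta]=\dim W_{k,1}[\beta]$ by (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:KR}}

(i) Let $\cA$ act on $L^-_{i,1}$ through $\rho_t$ with $t=q_i^k$. The highest
vector $v$ is killed by the $x^+_{j,r}$, and $\phi^+_i(z)\in\cA[[z]]$ acts on it
by $(q_i^k-q_i^{-k}z)/(1-z)$. Lemma \ref{lem:simple} gives a surjection
$\cA v\to W_{k,1}$, so $W_{k,1}[\beta]$ is a subquotient of $L^-_{i,1}[\beta]$.
This is compatible with the normalized series $\phi^+_j(z)/\Psi_j(z)$ on the two
modules, since the factor $t-t^{-1}z$ cancels in the ratio. For large $k$, Lemma
\ref{lem:semi}(ii) forces the subquotient to be the whole space.

(ii) For $V=L(\Psib)$ in $\cO$, let $V^*$ be the graded dual, with the action
$(x\xi)(u)=\xi(S(x)u)$ defined by the antipode. Let $v^*$ be the weight vector
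dual to the highest vector $v$. It spans the lowest weight space, so it is killed
by the $x^-_{j,r}$ ($r\ge1$) and is an eigenvector of the $\phi^+_j(z)$. The
evaluation $V^*\otimes V\to\C$ is a morphism to the trivial module. Applying
\eqref{cop} to $v^*\otimes v$, we find that
$\phi^+_j(z)v^*=\Psi_j(z)^{-1}v^*$.

Take $W=W_{k,q_i^{2k}}$. Then $W^*$ is a simple finite dimensional $\Ug$-module,
and $\phi^+_i(z)$ acts on its lowest vector by $(q_i^{-k}-q_i^kz)/(1-z)$. The
lowest vector of $(L^+_{i,1})^*$ has the same eigenvalues when $\cA$ acts through
$\rho_t$ with $t=q_i^{-k}$. By Lemma \ref{lem:simple}, $W^*$ is a subquotient of
this $\cA$-module, whence $\dim W[\beta]\le\dim L^+_{i,1}[\beta]$. Together with
Lemma \ref{lem:semi} and part (i), this gives
\[
\dim L^+_{i,1}[\beta]=\dim W_{k,1}[\beta]=\dim L^-_{i,1}[\beta]
\]
for large $k$. Finally, $\chi(L^\pm_{i,a})$ is independent of $a$ by Lemma
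\ref{lem:semi}(i). \qed

\end{document}
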